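\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tg}{{\cal T}_{\rm g}}
\newcommand{\AP}{{\bf A}_{\rm P}}
\newcommand{\psum}{\sum_{a\le q<b}}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of Koma's Theorems on\\[2mm]
Charge Transport in Quantum Hall Systems}\\[4mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
We give a short, self-contained proof of the three main theorems of T.~Koma on
the linear response of a gapped electron gas on a two-dimensional torus. The
first says that, after averaging over the gauge parameters, the Hall conductance
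is $-(e^2/h)p/q$ and the acceleration coefficients are zero. The second removes
the average for non-interacting electrons. The third bounds the distance from
$p/q$ to the filling factor for interacting electrons. We obtain the first by
multiplying overlap determinants, the second by making the gauge parameters
complex, and the third by squaring one matrix element of the equation of motion.
The proofs use neither a smooth basis of ground states nor explicit Landau
wavefunctions. They need weaker hypotheses, and they improve the finite size
corrections from $1/L$ to $e^{-\kappa L}$. We also correct an assertion about the
uniformity of the gap, which fails in very thin boxes.

\bigskip\hrule\bigskip
\noindent
{\bf KEY WORDS:} Quantum Hall effect; linear response; Chern number; sum rules;
finite size corrections.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
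\section{Introduction}

In a system with a spectral gap, the Kubo formula expresses the Hall conductance
as a curvature. This explains the integral quantization for electrons in a
periodic potential \cite{TKNN,Kohmoto}. With disorder and interactions, the
curvature is a function of two gauge parameters, and its average is a Chern
number divided by the number $q$ of ground states \cite{NTW,AS,TH}. That argument
does not say how large the error is without the average, or which fraction
occurs.

Koma \cite{Koma} addressed both questions for electrons in the continuum. He also
studied the part of the current that grows linearly in time in an isolated
system. Quantization without averaging has since been established for interacting
lattice models, by means of locality estimates
\cite{HM,Koma15,BBDF,Watanabe}. Those works do not cover the continuum
statements of \cite{Koma}, and we know of no later proof of these statements as a
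whole.

Here we prove all three main theorems of \cite{Koma}. Let $\sigma_{xy}$ be the
Hall conductance, $\gamma_{sy}$ the acceleration coefficients, $\nu$ the filling
factor and $L$ the shorter side of the box. A bar denotes the average over the
gauge parameters. The results, and the arguments that give them, are as follows.

First, under a gap assumption,
\begin{equation}
\overline{\sigma_{xy}}=-\frac{e^2}{h}\frac pq\quad\text{with }p\in\mathbb Z,
\qquad \overline{\gamma_{sy}}=0 .
\end{equation}
The coefficient $\gamma_{sy}$ is a second derivative of a periodic energy, as in
Kohn's theory of insulators \cite{Kohn64}, so its average vanishes. For the
integrality we triangulate the torus of gauge parameters and multiply overlap
determinants, each edge being used once in each direction. This device is known
from the numerical computation of topological charges \cite{BL,FHS}; see
\cite{ST} for triangles and subspaces of higher rank. We expand the determinants
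directly in terms of the ground state projection. This dispenses with the
construction of a smooth basis, the transition matrices and their logarithms,
and Stokes' theorem.

Second, for non-interacting electrons with $\nu=\ell\in\mathbb N$ and weak
potentials,
\begin{equation}
\Big|\sigma_{xy}+\frac{e^2}{h}\ell\Big|\le Ce^{-\kappa L},\qquad
|\gamma_{sy}|\le Ce^{-\kappa L}.
\end{equation}
The bound in \cite{Koma} is $C/L$, and it takes two appendices of estimates on
differences of traces. We use instead that a periodic function which is bounded
and holomorphic in a strip is nearly constant when its period is short.
Continuing the resolvent in this way is the method of Combes and Thomas
\cite{CT}. Exponentially small corrections were anticipated in \cite{NT}.

Third, for interacting electrons in a uniform field,
\begin{equation}
\nu(1-\delta)\le p/q\le\nu(1+\delta),
\end{equation}
with Koma's constant $\delta$. As in \cite{Koma}, the inputs are the equation of
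motion of the total velocity, which underlies Kohn's theorem on cyclotron
resonance \cite{Kohn61}, and a double commutator bound of the type used in
\cite{HvL}. In \cite{Koma} the equation of motion is inserted twice into
resolvent expressions, and the remainder is estimated by the Schwarz inequality.
Our observation is that, for the circular component of the velocity, the whole
computation is the identity
\begin{equation}
(1-\omega^{-1})^2=1-2\omega^{-1}+\omega^{-2},
\end{equation}
where $\omega$ is an excitation energy in units of $\hbar\omega_c$. Summed over
excitations, the three terms on the right yield the filling factor, the
acceleration coefficients and the Hall conductance. The left side is controlled
by the force sum rule. A related use of circularly polarized sum rules is the
bound of Onishi and Fu \cite{OF}, which compares the Chern number with zero
rather than with $\nu$.

We take the Kubo sums derived in \cite{Koma} as the definitions of the
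coefficients, and we use no lemma of that paper. One assertion in its second
theorem needs a mild restriction on the shape of the box. We explain this after
Theorem~\ref{thm:free}.

Section~\ref{sec:model} defines the model and states the theorems, numbered as
in \cite{Koma}. Section~\ref{sec:der} records two formulas of perturbation
theory. Sections~\ref{sec:av}, \ref{sec:free} and \ref{sec:int} prove one theorem
each. Appendix~\ref{app:thin} shows that a restriction on the shape is necessary.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The model and the main results}\label{sec:model}

We choose units in which $\hbar$, the electron mass, the elementary charge and
the uniform magnetic field all equal $1$. Then lengths are measured in the
magnetic length $\ell_B$, energies in the cyclotron energy $\hbar\omega_c$, and
$e^2/h=1/(2\pi)$.

There are $N$ spinless electrons on a torus with sides $L_x,L_y$, where
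$L_xL_y=2\pi M$ with $M\in\mathbb N$. The filling factor is $\nu=N/M$. For gauge
parameters $\phi=(\phi_x,\phi_y)\in\mathbb R^2$, the velocity of one electron is
\[
{\bf u}=-i\nabla+(-y,0)+\AP({\bf r})+\phi ,
\]
and the Hamiltonian is
\begin{equation}\label{H}
H(\phi)=\sum_{j=1}^N\Big[\tfrac12{\bf u}_j^2+W({\bf r}_j)\Big]
+\sum_{i<j}W^{(2)}({\bf r}_i-{\bf r}_j).
\end{equation}
The potentials are real and have periods $L_x,L_y$. We assume that $\AP$ is
$C^1$, that $W$ and $W^{(2)}$ are bounded, and that $W^{(2)}$ is even.
Wavefunctions are antisymmetric and satisfy, in each electron's coordinates,
\begin{equation}\label{bc}
\Phi(x+L_x,y)=\Phi(x,y),\qquad \Phi(x,y+L_y)=e^{iL_yx}\Phi(x,y).
\end{equation}

We use two textbook facts. The operator $H(\phi)$ is self-adjoint with compact
resolvent on the space $\cal D$ of wavefunctions with two square integrable
derivatives. For $\AP=0$ and any $\phi$, the eigenvalues of $\frac12{\bf u}^2$
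are the Landau levels $n+\frac12$, $n=0,1,\dots$, each of multiplicity $M$.

For $s=x,y$ let ${\bf e}_s$ be the unit vector in the $s$ direction, and let
$G_s$ be multiplication by $\exp(2\pi i\,{\bf e}_s\cdot\sum_j{\bf r}_j/L_s)$.
These two unitaries commute and preserve $\cal D$, and
\begin{equation}\label{per}
H(\phi+2\pi{\bf e}_s/L_s)=G_s^*H(\phi)G_s .
\end{equation}
We write $\overline f$ for the mean of $f(\phi)$ over the gauge torus
$\Tg=[0,2\pi/L_x]\times[0,2\pi/L_y]$.

Let $E_1\le E_2\le\cdots$ be the eigenvalues of $H(\phi)$, with orthonormal
eigenvectors $\Phi_1,\Phi_2,\dots$. No regularity of the $\Phi_a$ in $\phi$ is
required.

\begin{assumption}\label{gap}
There are $q\in\mathbb N$ and $\Delta E>0$ such that
$E_{q+1}(\phi)-E_q(\phi)\ge\Delta E$ for every $\phi$.
\end{assumption}

This is weaker than the assumption in \cite{Koma}, which asks that
$E_q-E_1\to0$ in the infinite volume limit and that
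\begin{equation}\label{unif}
\inf_\phi E_{q+1}(\phi)>\Delta E+\sup_\phi E_q(\phi).
\end{equation}

Put $\omega_{ba}=E_b-E_a$ and $X_{ba}=\langle\Phi_b,X\Phi_a\rangle$ for an
operator $X$. Let $\partial_s=\partial/\partial\phi_s$, and let
$v_s=\sum_ju_{s,j}=\partial_sH$ be the total velocity. The Hall conductance and
the acceleration coefficients are
\begin{align}
\sigma_{xy}&=\frac{2}{qL_xL_y}\,\im\psum
\frac{(v_x)_{ab}(v_y)_{ba}}{\omega_{ba}^2},\label{sigma}\\
\gamma_{st}&=\frac1{L_xL_y}\Big[N\delta_{st}-\frac2q\,\re\psum
\frac{(v_s)_{ab}(v_t)_{ba}}{\omega_{ba}}\Big],\qquad s,t\in\{x,y\}.\label{gamma}
\end{align}
For $t=y$ these are the coefficients of \cite[Section~3]{Koma}. The sums converge
absolutely, because $v_s\Phi_a\in L^2$ and $\omega_{ba}\ge\Delta E$.

\begin{theorem}\label{thm:av}
Under Assumption~\ref{gap} there is an integer $p$ such that
\[
\overline{\sigma_{xy}}=-\frac1{2\pi}\,\frac pq ,
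\]
and $\overline{\gamma_{st}}=0$ for all $s,t$.
\end{theorem}

\begin{theorem}\label{thm:free}
Let $W^{(2)}=0$ and $\nu=\ell\in\mathbb N$. Put
$\rho=\|\,|\AP|\,\|_\infty/\sqrt2$ and $W^\pm=\max\{\pm W,0\}$, and suppose that
\begin{equation}\label{g}
g:=1-2\rho\Big(\sqrt{\ell+\tfrac12}+\sqrt{\ell-\tfrac12}\Big)
-\|W^+\|_\infty-\|W^-\|_\infty>0 .
\end{equation}
Then Assumption~\ref{gap} holds with $q=1$ and $\Delta E=g$. There are
$C,\kappa>0$, depending only on $\ell$ and a positive lower bound for $g$, such
that, with $L=\min\{L_x,L_y\}$,
\begin{equation}\label{fs}
\Big|\sigma_{xy}(\phi)+\frac{\ell}{2\pi}\Big|\le Ce^{-\kappa L},\qquad
|\gamma_{st}(\phi)|\le Ce^{-\kappa L}
\end{equation}
for all $\phi,s,t$. Moreover,
\begin{equation}\label{unif2}
\inf_\phi E_2(\phi)-\sup_\phi E_1(\phi)\ge g-CNe^{-\kappa L}.
\end{equation}
\end{theorem}

Koma's hypothesis is $g>\rho^2$. His bounds follow from \eqref{fs}, since
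$e^{-\kappa L}\le1/(\kappa L)$. By \eqref{unif2}, the gap also has the form
\eqref{unif}, with $\Delta E=g/2$, once $CNe^{-\kappa L}<g/2$. This covers all
large boxes whose sides are polynomially related. In \cite{Koma} the form
\eqref{unif} is asserted with no condition on the shape, but in that generality
it is false (Appendix~\ref{app:thin}). The bounds \eqref{fs} hold for every shape.

\begin{theorem}\label{thm:int}
Let $\AP=0$ and $W\in C^2$. Under Assumption~\ref{gap}, the integer $p$ of
Theorem~\ref{thm:av} satisfies
\[
\nu(1-\delta)\le\frac pq\le\nu(1+\delta),\qquad
\delta=\frac{2}{(\Delta E)^3}\max_{m+n=2}
\Big\|\frac{\partial^2W}{\partial x^m\partial y^n}\Big\|_\infty^2 .
\]
\end{theorem}

In ordinary units the prefactor is $2\ell_B^4\hbar\omega_c/(\Delta E)^3$, exactly
as in \cite{Koma}. The conditions $W\in C^3$ and $W^{(2)}\in C^1$ imposed there
are not needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
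\section{The linear response coefficients as derivatives}\label{sec:der}

Suppose that Assumption~\ref{gap} holds. Let $P(\phi)$ be the orthogonal
projection onto the span of $\Phi_1,\dots,\Phi_q$, and set
\[
\Omega=\im\Tr\,(P\,\partial_xP\,\partial_yP),\qquad {\cal E}=\Tr HP .
\]
The next lemma is ordinary perturbation theory \cite{Kato}.

\begin{lemma}\label{lem:der}
The projection $P$ is smooth in $\phi$. The functions $\Omega$ and $\cal E$ are
smooth functions on the torus $\Tg$, and
\begin{equation}\label{der}
\sigma_{xy}=\frac{2\,\Omega}{qL_xL_y},\qquad
\gamma_{st}=\frac{\partial_s\partial_t{\cal E}}{qL_xL_y}.
\end{equation}
\end{lemma}

\begin{proof}
Locally in $\phi$ we have $P=(2\pi i)^{-1}\oint(z-H)^{-1}dz$, with a fixed
contour around $E_1,\dots,E_q$. Since $H$ is a polynomial in $\phi$ whose
coefficients are bounded maps ${\cal D}\to L^2$, the map $P:L^2\to\cal D$ is
smooth in $\phi$. Periodicity follows from \eqref{per}. Differentiating under
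the integral and taking residues gives
\[
(\partial_sP)_{ba}=-\frac{(v_s)_{ba}}{\omega_{ba}}\qquad(a\le q<b),
\]
and $(\partial_sP)_{ba}=0$ if $a,b\le q$ or $a,b>q$. This proves the first
formula. It also shows that $\Tr H\partial_sP=0$. Hence
$\partial_s{\cal E}=\Tr v_sP$ and
$\partial_t\partial_s{\cal E}=qN\delta_{st}+\Tr v_s\partial_tP$, which is the
second formula.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Averaging over the gauge parameters}\label{sec:av}

\begin{proof}[Proof of Theorem~\ref{thm:av}]
By \eqref{der}, $\gamma_{st}$ is a derivative of a periodic function, so
$\overline{\gamma_{st}}=0$. Also
$\overline{\sigma_{xy}}=(2\pi^2q)^{-1}\int_{\Tg}\Omega$. It remains to show that
\begin{equation}\label{p}
p:=-\frac1\pi\int_{\Tg}\Omega\,d^2\phi
\end{equation}
is an integer.

Cut $\Tg$ into $n^2$ equal rectangles, and cut each rectangle into two triangles.
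At each vertex $\phi$ choose an isometry $U_\phi:\mathbb C^q\to L^2$ whose range
is that of $P(\phi)$. The choice is arbitrary, except that on opposite sides of
$\Tg$ we require $U_{\phi+2\pi{\bf e}_s/L_s}=G_s^*U_\phi$. This is possible by
\eqref{per}, and it is consistent at the corners because $G_x$ and $G_y$ commute.
Then
\[
d(\phi,\phi')=\det U_\phi^*U_{\phi'}
\]
depends only on the oriented edge $\phi\phi'$ of the torus. Reversing the edge
replaces $d$ by its complex conjugate.

Take a triangle $\triangle$ with vertices $\phi,\phi',\phi''$ in counterclockwise
order. Write $P=P(\phi)$, $X=P(\phi')-P$ and $Y=P(\phi'')-P$. Then
\[
D_\triangle:=d(\phi,\phi')\,d(\phi',\phi'')\,d(\phi'',\phi)
=\det\big[1+U_\phi^*(X+Y+XY)U_\phi\big].
\]
Here $X,Y=O(n^{-1})$. Since $P+X$ is a projection, $PXP=-PX^2P=O(n^{-2})$, and
likewise for $Y$. Therefore $D_\triangle=1+\Tr P(X+Y+XY)+O(n^{-4})$. The traces
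of $PX$ and $PY$ are real, and $\im\Tr(P\,\partial_sP\,\partial_tP)$ is
antisymmetric in $s,t$. So, for large $n$ and uniformly in $\triangle$, we have
$D_\triangle\neq0$ and
\[
\arg D_\triangle=\im\Tr PXY+O(n^{-4})
=2\,{\rm area}(\triangle)\,\Omega(\phi)+O(n^{-3}).
\]

In the product of all the $D_\triangle$, each edge occurs once in each direction.
The product is thus positive, and $\sum_\triangle\arg D_\triangle\in2\pi\mathbb Z$.
As $n\to\infty$ this sum tends to $2\int_{\Tg}\Omega=-2\pi p$. Hence
$p\in\mathbb Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The non-interacting case}\label{sec:free}

We prove Theorem~\ref{thm:free}. Let ${\cal H}(\phi)=\frac12{\bf u}^2+W$ be the
Hamiltonian of one electron. The letter $C$ denotes constants that depend only on
$\ell$ and a lower bound for $g$.

\subsection{The gap and the integer $p$}

For a unit vector $\psi$, adding $\AP$ to the vector potential changes
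$\|{\bf u}\psi\|/\sqrt2$ by at most $\rho$. Condition \eqref{g} gives
$\rho<\frac12$. Hence the quadratic form of $\cal H$ is at most $\alpha$ on the
$N$-dimensional span of the lowest $\ell$ Landau levels, and at least $\beta$ on
its orthogonal complement, where
\[
\alpha=\Big(\sqrt{\ell-\tfrac12}+\rho\Big)^2+\|W^+\|_\infty,\qquad
\beta=\Big(\sqrt{\ell+\tfrac12}-\rho\Big)^2-\|W^-\|_\infty=\alpha+g .
\]
By the min-max principle, $\cal H$ has exactly $N$ eigenvalues in $[-1,\alpha]$,
and all the others are at least $\beta$. So the $N$-electron ground state is
unique and $E_2-E_1\ge g$.

Let $\Gamma$ be the circle with diameter $[-2,(\alpha+\beta)/2]$. Its distance
from the spectrum of $\cal H$ is at least $g/2$. The projection onto the $N$
occupied levels is $Q=(2\pi i)^{-1}\oint_\Gamma(z-{\cal H})^{-1}dz$. The one-body
operator $v_s$ excites one electron at a time from the ground state. So the sum
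in \eqref{sigma} equals the corresponding one-electron sum over occupied $a$ and
empty $b$. The computation in Lemma~\ref{lem:der}, applied to $\cal H$ and $Q$,
now gives
\begin{equation}\label{one}
\Omega=\frac1{2i}\Tr Q[\partial_xQ,\partial_yQ],\qquad
{\cal E}=E_1=\Tr{\cal H}Q .
\end{equation}

Replace $(\AP,W)$ by $(\lambda\AP,\lambda W)$ with $0\le\lambda\le1$. The same
$\alpha$, $\beta$ and $\Gamma$ serve for every $\lambda$, so $Q$ is smooth in
$(\lambda,\phi)$. The integer \eqref{p} is therefore continuous in $\lambda$,
hence constant. At $\lambda=0$ we apply Theorem~\ref{thm:int}, whose proof does
not use this section. There $\delta=0$, so $p=\ell$. Thus
$\overline{\sigma_{xy}}=-\ell/(2\pi)$.

\subsection{The finite size corrections}

For real $\phi$ and $z\in\Gamma$, the resolvent $R=(z-{\cal H}(\phi))^{-1}$
satisfies $\|R\|\le2/g$. Since $\frac12u_s^2\le{\cal H}+1$ as quadratic forms,
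\[
\|u_sR\|^2\le2\|R\|\,\|(z+1)R-1\|\le C .
\]
For $\eta\in\mathbb R^2$ we have
${\cal H}(\phi+i\eta)-{\cal H}(\phi)=i\eta\cdot{\bf u}-\frac12|\eta|^2$. Choose
$\kappa>0$, depending only on $\ell$ and the lower bound for $g$, so that this
difference times $R$ has norm at most $\frac12$ when
$|\eta_x|,|\eta_y|\le2\kappa$. By the Neumann series, the resolvent is then
holomorphic and bounded by $4/g$ in the strip
$|\im\phi_x|,|\im\phi_y|<2\kappa$.

It follows that $Q$ and ${\cal H}Q=(2\pi i)^{-1}\oint_\Gamma z(z-{\cal H})^{-1}dz$
are holomorphic and bounded by $C$ in this strip. Being a continuous family of
idempotents, $Q$ has rank $N$ throughout. The trace of an operator of rank at
most $N$ is bounded by $N$ times its norm. By \eqref{one} and Cauchy's estimates,
each of
\[
f=\Omega,\qquad f={\cal E},\qquad f=\partial_s\partial_t{\cal E}
\]
is thus holomorphic and periodic, with $|f|\le CN$ for
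$|\im\phi_x|,|\im\phi_y|\le\kappa$.

The Fourier coefficients of $f$ are indexed by
$k\in L_x\mathbb Z\times L_y\mathbb Z$. Shifting the contours of integration gives
$|\hat f_k|\le CNe^{-\kappa(|k_x|+|k_y|)}$. Summing over $k\ne0$, we get for real
$\phi$ and $L\ge1$
\begin{equation}\label{osc}
|f(\phi)-\overline f|\le CNe^{-\kappa L}.
\end{equation}
For $L<1$ this follows from $|f|\le CN$. Since $N/(L_xL_y)=\ell/(2\pi)$,
formulas \eqref{der} and \eqref{osc} and the known averages give \eqref{fs}. The
case $f={\cal E}=E_1$, together with $E_2\ge E_1+g$, gives \eqref{unif2}.
\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The interacting case}\label{sec:int}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Fix $\phi$. Put
\[
I_x=\sum_j\frac{\partial W}{\partial x}({\bf r}_j),\quad
I_y=\sum_j\frac{\partial W}{\partial y}({\bf r}_j),\quad
I=I_x+iI_y,\quad v=v_x+iv_y .
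\]
We have $[u_x,u_y]=-i$, and the interaction commutes with the total velocity.
Hence
\begin{equation}\label{eom}
[v^*,v]=2N,\qquad [H,v]=v+iI .
\end{equation}
We read these as identities between forms on $\cal D$, the last commutator being
$\langle H\Psi,v\Phi\rangle-\langle v^*\Psi,H\Phi\rangle$. They are immediate when
$\Phi$, $\Psi$ and $W^{(2)}$ are smooth. The general case follows by density in
$\cal D$, mollification of $W^{(2)}$ and dominated convergence.

The second relation in \eqref{eom} says that $(\omega_{ba}-1)v_{ba}=iI_{ba}$ for
all $a,b$. Taking squared moduli, we get
\begin{equation}\label{square}
|v_{ba}|^2\Big(1-\frac2{\omega_{ba}}+\frac1{\omega_{ba}^2}\Big)
=\frac{|I_{ba}|^2}{\omega_{ba}^2}\qquad(\omega_{ba}\ne0).
\end{equation}
Subtract from \eqref{square} the same identity with $a$ and $b$ exchanged, and
sum over $a\le q<b$. The three sums on the left are
\begin{align*}
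\psum\big(|v_{ba}|^2-|v_{ab}|^2\big)
&=\sum_{a\le q}\big(\|v\Phi_a\|^2-\|v^*\Phi_a\|^2\big)=2qN,\\
\psum\frac{|v_{ba}|^2+|v_{ab}|^2}{\omega_{ba}}
&=2qN-qL_xL_y(\gamma_{xx}+\gamma_{yy}),\\
\psum\frac{|v_{ba}|^2-|v_{ab}|^2}{\omega_{ba}^2}
&=-2qL_xL_y\,\sigma_{xy},
\end{align*}
with weights $1,-2,1$. In the first line we added the terms with $b\le q$, which
cancel in pairs, and used \eqref{eom}. The other two lines are the definitions
\eqref{gamma} and \eqref{sigma}, because
\begin{align*}
|v_{ba}|^2+|v_{ab}|^2&=2|(v_x)_{ba}|^2+2|(v_y)_{ba}|^2,\\
|v_{ba}|^2-|v_{ab}|^2&=-4\im\big[(v_x)_{ab}(v_y)_{ba}\big].
\end{align*}
Dividing by $2qM$, we obtain the exact relation
\begin{equation}\label{exact}
-2\pi\sigma_{xy}-\nu+2\pi(\gamma_{xx}+\gamma_{yy})
=\frac1{2qM}\psum\frac{|I_{ba}|^2-|I_{ab}|^2}{\omega_{ba}^2}.
\end{equation}
By Theorem~\ref{thm:av}, the left side has average $p/q-\nu$. It suffices to show
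that the right side is at most $\nu\delta$ in modulus.

For a real, symmetric, periodic $C^1$ function $F$ of the positions, we have the
sum rule
\begin{equation}\label{sumrule}
\sum_b\omega_{ba}|F_{ba}|^2=\frac12\int|\nabla F|^2|\Phi_a|^2 .
\end{equation}
Indeed, the left side is the quadratic form of $H-E_a$ at $F\Phi_a$. By the
product rule, this equals the right side plus
$\re\langle F^2\Phi_a,(H-E_a)\Phi_a\rangle=0$. When \eqref{sumrule} is summed over
$a\le q$, the terms with $b\le q$ again cancel in pairs. Use this with
$F=I_x,I_y$, together with $\omega_{ba}^{-2}\le\omega_{ba}/(\Delta E)^3$ and
$|I_{ba}|^2+|I_{ab}|^2=2\sum_s|(I_s)_{ba}|^2$. The modulus of the right side of
\eqref{exact} is then at most
\[
\frac1{2qM(\Delta E)^3}\sum_{a\le q}\int
\big(|\nabla I_x|^2+|\nabla I_y|^2\big)|\Phi_a|^2
\le\frac{4qN}{2qM(\Delta E)^3}\max_{m+n=2}
\Big\|\frac{\partial^2W}{\partial x^m\partial y^n}\Big\|_\infty^2=\nu\delta .
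\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{The gap in a thin box}\label{app:thin}

This appendix is not used in the proofs. It shows that the hypotheses of
Theorem~\ref{thm:free} do not imply \eqref{unif} for boxes of arbitrary shape.

Fix $L_x$, and take $\ell=1$, $\AP=0$ and $W=w\cos(L_xy)$ with $0<w<\frac12$.
This potential has period $L_y=2\pi M/L_x$ for every $M$, and $g=1-2w>0$. Expand
a one-electron wavefunction as $\sum_ke^{ikx}f_k(y)$ with
$k\in(2\pi/L_x)\mathbb Z$. Condition \eqref{bc} reads $f_{k+L_y}(y+L_y)=f_k(y)$,
which leaves $M$ independent functions in $L^2(\mathbb R)$. On each of them,
after a translation and a change of gauge, ${\cal H}(\phi)$ acts as
\[
\frac12\Big(-\frac{d^2}{dy^2}+y^2\Big)+w\cos\big(L_x(y+\phi_x)\big).
\]
By first order perturbation theory, the lowest eigenvalue of this operator is
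\[
\epsilon(\phi_x)=\tfrac12+we^{-L_x^2/4}\cos(L_x\phi_x)+O(w^2).
\]
Fix $w$ so small that $\epsilon$ is not constant. Then $E_1=M\epsilon(\phi_x)$
oscillates by an amount proportional to $M$, while $E_2-E_1\le1+2w$. Hence
$\inf_\phi E_2<\sup_\phi E_1$ for all large $M$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{TKNN} D.~J.~Thouless, M.~Kohmoto, M.~P.~Nightingale and M.~den~Nijs,
Phys. Rev. Lett. {\bf 49} (1982) 405.

\bibitem{Kohmoto} M.~Kohmoto, Ann. Phys. {\bf 160} (1985) 343.

\bibitem{NTW} Q.~Niu, D.~J.~Thouless and Y.-S.~Wu,
Phys. Rev. B {\bf 31} (1985) 3372.

\bibitem{AS} J.~E.~Avron and R.~Seiler, Phys. Rev. Lett. {\bf 54} (1985) 259.

\bibitem{TH} R.~Tao and F.~D.~M.~Haldane, Phys. Rev. B {\bf 33} (1986) 3844.

\bibitem{Koma} T.~Koma, Revisiting the charge transport in quantum Hall systems,
arXiv:math-ph/0207027.

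\bibitem{HM} M.~B.~Hastings and S.~Michalakis,
Commun. Math. Phys. {\bf 334} (2015) 433.

\bibitem{Koma15} T.~Koma, Topological current in fractional Chern insulators,
arXiv:1504.01243.

\bibitem{BBDF} S.~Bachmann, A.~Bols, W.~De~Roeck and M.~Fraas, Quantization of
conductance in gapped interacting systems, arXiv:1707.06491.

\bibitem{Watanabe} H.~Watanabe, Insensitivity of bulk properties to the twisted
boundary condition, arXiv:1803.06558.

\bibitem{Kohn64} W.~Kohn, Phys. Rev. {\bf 133} (1964) A171.

\bibitem{BL} B.~Berg and M.~L\"uscher, Nucl. Phys. B {\bf 190} (1981) 412.

\bibitem{FHS} T.~Fukui, Y.~Hatsugai and H.~Suzuki,
J. Phys. Soc. Jpn. {\bf 74} (2005) 1674.

\bibitem{ST} S.~Sangiri and A.~Taraphder, Evaluating Chern topology in
discretized Brillouin zones using Bargmann invariants, arXiv:2610.03104.

\bibitem{CT} J.-M.~Combes and L.~Thomas,
Commun. Math. Phys. {\bf 34} (1973) 251.

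\bibitem{NT} Q.~Niu and D.~J.~Thouless, Phys. Rev. B {\bf 35} (1987) 2188.

\bibitem{Kohn61} W.~Kohn, Phys. Rev. {\bf 123} (1961) 1242.

\bibitem{HvL} P.~Horsch and W.~von der Linden, Z. Phys. B {\bf 72} (1988) 181.

\bibitem{OF} Y.~Onishi and L.~Fu, Fundamental bound on topological gap,
arXiv:2306.00078.

\bibitem{Kato} T.~Kato, {\em Perturbation Theory for Linear Operators},
2nd ed., Springer, 1976.

\end{thebibliography}

\end{document}
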